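\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Hom{\mathrm{Hom}}
\def\Sq{\mathrm{Sq}}
\def\Pin{\mathrm{Pin}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Fold maps, induced bundles and the signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the existence problem for fold maps of closed manifolds of dimension $n+q$ into manifolds of dimension $n$ when $q$ is odd. For $q>n$ we prove that a map is homotopic to a fold map if and only if its singular set is normally bordant to a manifold over which the kernel bundle is induced from a double cover. For small $n$ the answer is explicit. Every closed manifold of odd dimension at least $7$ admits a fold map into $\R^4$, and every closed connected non-orientable $4$-manifold admits one into $\R^3$. A closed simply connected manifold of dimension $4k\ge 12$ admits a fold map into $\R^5$ if and only if $w_{4k-2}=0$ and its signature is divisible by $4$.

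In contrast with the case of even $q$, a fold map into a Euclidean space of large dimension does not force the existence of two independent vector fields.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ and $N$ be manifolds of dimensions $m=n+q$ and $n$, where $q\ge 0$. A smooth map $M\to N$ is a \emph{fold map} if near each of its singular points it can be written as
\[
 \R^{n-1}\times\R^{q+1}\longrightarrow \R^{n-1}\times \R,\qquad (x,y)\mapsto (x,Q(y)),
\]
with $Q$ a non-degenerate quadratic form. For $n=1$ these are Morse functions, and they always exist. For $n\ge 2$ it is a classical problem to decide which maps $g\colon M\to N$ are homotopic to fold maps. It goes back to Thom and Levine \cite{Le} for maps into the plane, and to a question of Mather answered by Eliashberg \cite{El} for maps of spheres.

For even $q$ the problem was reduced to one about vector fields by Saeki \cite{Sae1} and Ando \cite{An}: a fold map exists if and only if there is an epimorphism $TM\oplus\varepsilon\to g^*TN$, where $\varepsilon$ is the trivial line bundle. For odd $q$ this condition is sufficient but not necessary. Necessary conditions are known, involving the Hopf invariant \cite{KS} and characteristic classes \cite{OSS}, \cite{KTe}. As far as we know, complete answers for odd $q$ have been confined to targets of dimension at most $3$, and even for $\R^3$ some cases have remained open \cite{SSS}.

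The present paper is devoted to odd $q$. A generic homomorphism $TM\to g^*TN$ drops rank along a manifold $\Sigma$ of dimension $n-1$, over which it has a kernel bundle $K$ and a cokernel line bundle $C$. These data define the normal bordism class $\omega(g)$ of Koschorke \cite{Ko}, recalled in section~\ref{s:crit}. Every representative of $\omega(g)$ carries bundles $K$ and $C$. We call $K$ \emph{induced} if it is the direct image of a vector bundle under the double cover $\pi\colon\tilde\Sigma\to\Sigma$ formed by the unit vectors of $C$.

\begin{theorem}[Existence Theorem]\label{t:crit}
Let $M$ be closed, and let $q$ be odd with $q>n\ge 2$. A map $g\colon M\to N$ is homotopic to a fold map if and only if $\omega(g)$ has a representative $\Sigma$ over which $K$ is induced. If in addition $q\ge 2n-3$, then $K$ is induced if and only if its class lies in the image of $\pi_*\colon KO(\tilde\Sigma)\to KO(\Sigma)$.
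\end{theorem}

For targets of small dimension there turns out to be no obstruction.

\begin{theorem}\label{t:small}
Let $M$ be a closed connected manifold of dimension $m$. Every map $M\to N$ is homotopic to a fold map in each of the following cases:
\begin{itemize}
\item[(a)] $\dim N=3$, and $m\ge 6$ is even;
\item[(b)] $\dim N=3$, $m=4$, and $M$ is non-orientable;
\item[(c)] $N$ is a spin $4$-manifold, and $m\ge 7$ is odd.
\end{itemize}
\end{theorem}

For $N=\R^3$ and even $m\ge6$ the problem was solved, apart from a few cases, by Sadykov; see \cite[\S1]{SSS}. For non-orientable $4$-manifolds, Sadykov, Saeki and Sakuma \cite{SSS} found the obstructions to fold maps with trivial $C$. By (b) these obstructions disappear once $C$ is allowed to be non-trivial. The results of \cite{SSS} on maps into $\R^4$ concern even $m$.

For every $n\ge 5$ and every odd $q$ there are manifolds without fold maps into $\R^n$ (Proposition~\ref{p:obstr}). We solve the first obstructed case for simply connected manifolds.

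\begin{theorem}\label{t:five}
Let $M$ be a closed simply connected manifold of even dimension $m\ge 12$. If $m\equiv 2 \pmod 4$, then $M$ admits a fold map into $\R^5$. If $m\equiv 0\pmod 4$, then $M$ admits a fold map into $\R^5$ if and only if $w_{m-2}(M)=0$ and the signature $\sigma(M)$ is divisible by $4$.
\end{theorem}

For comparison, a fold map into $\R^4$ requires divisibility by $8$ \cite{SSS}. Our last theorem shows that for odd $q$ the link with vector fields breaks down in arbitrarily large dimensions.

\begin{theorem}\label{t:sw}
Let $q$ be odd, $j\ge 2$, and $2^j\le n\le 2^{j+1}-2$. If a closed manifold $M$ of dimension $n+q$ admits a fold map into $\R^n$, then $w_i(M)=0$ for $i\ge q+2^j$. For all such $n$ and $q$ there is such an $M$ with $w_{q+2^j-1}(M)\ne 0$.
\end{theorem}

The vanishing statement is a simple consequence of the Wu formula. The point is its sharpness, which relies on the construction behind Mahowald's family $\eta_j$. For $n=2^j$ we obtain manifolds with $w_{m-1}\ne0$.

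Our starting point is Sadykov's splitting theorem for the spectrum of fold maps \cite{Sa}. Its proof rests on two observations. A fold whose index is not the middle one has trivial cokernel. When the cokernel is trivial, the kernel bundle over the folds and the stabilized kernel bundle over the regular points fit together into one bundle $\chi$ of rank $q+1$. We form the same bundle with the trivial line replaced by an arbitrary line field in $g^*TN$, chosen near a given submanifold of $M$. The singular set becomes the zero set of a section of $\Hom(\chi,C)$, and so it can be changed by surgery. In this way the folds of middle index, which are left over in the splitting, become the source of flexibility.

Two limitations should be noted. The pair $(m,n)=(5,4)$ is not covered, and for $n\ge 5$ we prove no general criterion in the range $q\le n$.

\subsection*{Applications}
Saeki \cite{Sae2} and Sadykov \cite{Sa2} settled the case of orientable $4$-manifolds mapping into $\R^3$. Together with their theorem, Theorem~\ref{t:small} shows that a closed connected manifold of even dimension $m\ge4$ admits a fold map into $\R^3$ unless it is an orientable $4$-manifold with intersection form $\pm\langle1\rangle$ or $\pm(\langle 1\rangle\oplus\langle1\rangle)$.

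Iwakura \cite{Iw} recently studied fold maps of $\C P^k\#\overline{\C P^k}$ and left the target $\R^5$ open. By Theorem~\ref{t:five}, for $k\ge 6$ such a map exists if and only if $k\not\equiv 2\pmod 4$.

\section{Formal fold maps}\label{s:formal}

In this section we restate the h-principle for fold maps as a condition on two bundles over the singular set. From now on $M$ is closed and connected, $n\ge 2$, and $q=2s-1$. We fix $g\colon M\to N$ and write $T=TM$ and $E=g^*TN$. Vector bundles carry metrics, and (co)homology is taken mod $2$ unless other coefficients are shown.

\subsection{Generic homomorphisms}
A homomorphism $a\colon T\to E$ is \emph{generic} if its rank is at least $n-1$ everywhere and it is transverse to the manifold of homomorphisms of rank $n-1$. Its singular set $\Sigma$ is then a closed manifold of dimension $n-1$. Over $\Sigma$ we have the kernel bundle $K$ of rank $2s$ and the cokernel line bundle $C$, which we identify with the orthogonal complement of the image. The derivative of $a$ identifies the normal bundle of $\Sigma$ with $\Hom(K,C)\cong K\otimes C$. Thus over $\Sigma$
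\begin{equation}\label{e:iso}
 T\Sigma\oplus (K\otimes C)\cong T,\qquad K\oplus E\cong T\oplus C.
\end{equation}
The homomorphisms of rank at most $n-2$ have codimension $2(q+2)$. Hence, if $m+1<2(q+2)$, generic homomorphisms are dense, and any two are joined by a generic homomorphism over $M\times[0,1]$. This holds for $q>n$ and in all cases of Theorem~\ref{t:small}.

Put $c=w_1(C)$, and let $i_!$ be the Gysin homomorphism of $\Sigma\subset M$. We will use the Porteous formula
\begin{equation}\label{e:port}
 i_!(c^k)=w_{q+1+k}(T-E),\qquad k\ge0.
\end{equation}
It follows by viewing $\Sigma$ as the zero set of a section of $\Hom(T,C)$ over the projective bundle $P(E)$, where $C$ is the tautological line bundle.

\subsection{Induced bundles}
Let $K$ be a vector bundle and $C$ a line bundle over a manifold $\Sigma$, and let $\pi\colon\tilde\Sigma\to\Sigma$ be the unit sphere bundle of $C$.

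\begin{definition}
The bundle $K$ is \emph{induced} if $K\cong\pi_*\zeta$ for a vector bundle $\zeta$ over $\tilde\Sigma$. The rank of $\zeta$ may vary from one component to another.
\end{definition}

If $C$ is trivial, then every $K$ is induced: take $\zeta=K$ on one sheet and $\zeta=0$ on the other. If $\Sigma$ is connected, $C$ is non-trivial and $K$ has rank $2s$, then $\zeta$ must have rank $s$. These two cases correspond to definite folds and to folds of middle index.

\begin{lemma}\label{l:form}
There is a non-degenerate symmetric form $K\otimes K\to C$ if and only if $K$ is induced.
\end{lemma}
\begin{proof}
Given a form $b$ and a unit vector $u\in C_x$, let $\zeta_u\subset K_x$ be the sum of the positive eigenspaces of $\langle b,u\rangle$. Then $K_x=\zeta_u\oplus\zeta_{-u}$. Conversely, on $\zeta_u\oplus\zeta_{-u}$ take the quadratic form $(v,v')\mapsto |v|^2u+|v'|^2(-u)$.
\end{proof}

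\begin{theorem}[Ando \cite{An}]\label{t:ando}
Let $m\ge n\ge2$. Every section of $J^2(M,N)\to M$ with values in the set of regular and fold jets is homotopic, through such sections, to the $2$-jet of a fold map.
\end{theorem}

\begin{proposition}\label{p:formal}
The map $g$ is homotopic to a fold map if and only if there is a generic homomorphism $T\to E$ whose kernel bundle is induced.
\end{proposition}
\begin{proof}
The differential of a fold map is generic, and its second derivative is a non-degenerate form $K\otimes K\to C$. Conversely, Riemannian metrics identify the $2$-jet sections covering $g$ with pairs $(a,b)$ of homomorphisms $a\colon T\to E$ and $b\colon S^2T\to E$. If $a$ has corank one at a point, the jet is a fold jet exactly when the resulting form $S^2K\to C$ is non-degenerate. Take the form of Lemma~\ref{l:form} over $\Sigma$, extend it to a homomorphism $b$ over $M$, and apply Theorem~\ref{t:ando}.
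\end{proof}

\subsection{The first obstruction}
Over any space with a map to $M$ and a line bundle $C$ we may form the virtual bundles
\begin{equation}\label{e:phi}
 K=T-E+C,\qquad \phi=T-K\otimes C
\end{equation}
of ranks $2s$ and $n-1$, and the class
\[
 o=c\,(w_1(K)+sc)=c\,\big(w_1(T)+w_1(E)+(s+1)c\big).
\]
Over a singular set, $K$ is the kernel bundle and $\phi$ is the tangent bundle, by \eqref{e:iso}.

\begin{lemma}\label{l:o}
We have $w_1(\phi)=c+w_1(E)$ and $w_2(\phi)=o+w_2(E)+c\,w_1(\phi)$. If $K$ is an induced bundle, then $o=0$.
\end{lemma}
\begin{proof}
Since $K$ has rank $2s$, we have $w_1(K\otimes C)=w_1(K)$ and $w_2(K\otimes C)=w_2(K)+o$. The two formulas now follow from $\phi+C+K\otimes C=K+E$. If $K=\pi_*\zeta$, then $K\otimes C\cong K$, because $\pi^*C$ is trivial.
\end{proof}

\begin{corollary}\label{c:o}
If $n=3$, or if $n=4$ and $N$ is spin, then $o=0$ over the singular set of every generic homomorphism.
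\end{corollary}
\begin{proof}
On manifolds of dimension at most $3$ we have $w_2=w_1^2$. Hence Lemma~\ref{l:o} gives $o=w_2(E)+w_1(\Sigma)w_1(E)$. This is zero if $N$ is spin. If $n=3$, then $\Sigma$ is a surface, and $w_1(\Sigma)w_1(E)=w_1(E)^2=w_2(E)$.
\end{proof}

\section{Induced bundles over manifolds of small dimension}\label{s:ind}

In this section $\Sigma$ is a closed connected manifold, $C$ is a non-trivial line bundle, and $K$ is a bundle of rank $2s$ with $c\,(w_1(K)+sc)=0$.

Let $\tau\colon H^*(\tilde\Sigma)\to H^*(\Sigma)$ be the transfer. By the Gysin sequence its image is the kernel of multiplication by $c$. We have $\pi_*\varepsilon=\varepsilon\oplus C$. For a virtual bundle $\zeta$ of rank $0$ we have $w_1(\pi_*\zeta)=\tau w_1(\zeta)$, and if $w_1(\zeta)=0$, then $w_2(\pi_*\zeta)=\tau w_2(\zeta)$. Indeed, $\pi_*$ is the transfer in $KO$-theory, and $w_1$ and $w_2$ are infinite loop maps on $BO$ and $BSO$ respectively.

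Choose a line bundle $\Lambda$ over $\tilde\Sigma$ with
\begin{equation}\label{e:lambda}
 \tau w_1(\Lambda)=w_1(K)+sc,
\end{equation}
and put
\[
 R=\pi_*\Lambda,\qquad D=K-R-(s-1)(\varepsilon+C).
\]
Then $w_1(R)=c+\tau w_1(\Lambda)$, and $D$ is an orientable virtual bundle of rank $0$. Consequently
\begin{equation}\label{e:w2D}
 w_2(D)=w_2(K)+w_2\big(R\oplus (s-1)C\big).
\end{equation}

\begin{lemma}\label{l:ind}
Suppose that $\dim\Sigma\le4$ and $c\,w_2(D)=0$. Then $K=\pi_*\zeta$ in $KO(\Sigma)$ for a virtual bundle $\zeta$ of rank $s$ with $w_1(\zeta)=w_1(\Lambda)$. If moreover $s\ge\dim\Sigma$, then $K$ is induced.
\end{lemma}
\begin{proof}
Write $w_2(D)=\tau z$. Since $BSO\to K(\Z_2,2)$ is $4$-connected, $z=w_2(\zeta')$ for an orientable virtual bundle $\zeta'$ of rank $0$. The classes $w_1$ and $w_2$ of $D-\pi_*\zeta'$ vanish, so this bundle is trivial outside a disc. It is therefore the direct image of a virtual bundle $\zeta''$ supported in one of the two discs lying above. Take $\zeta=\Lambda+(s-1)\varepsilon+\zeta'+\zeta''$.

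If $s\ge\dim \Sigma$, then $\zeta$ is represented by a genuine bundle of rank $s$. Its direct image is stably isomorphic to $K$, and hence isomorphic to $K$, since $2s>\dim\Sigma$.
\end{proof}

\section{The extended kernel bundle}\label{s:surg}

In this section we extend the kernel bundle across the singular set and use the extension to perform surgery.

Let $a$ be generic, let $U\subset M$ be open, and let $C\subset E|U$ be a line subbundle such that the composition $a'\colon T\to E\to E/C$ is onto over $U$. At regular points this is no restriction. At singular points it says that $C$ is complementary to the image of $a$, so that $C$ can be identified with the cokernel. Put
\[
 \chi=\ker a'=a^{-1}(C),\qquad \xi=\Hom(\chi,C),\qquad \alpha=a|\chi.
\]
The bundle $\chi$ has rank $q+1$. It equals $K$ over $\Sigma\cap U$, and it is isomorphic to $\ker a\oplus C$ over $U\setminus\Sigma$. For trivial $C$ this is the bundle of \cite[\S5]{Sa}. The section $\alpha$ of $\xi$ is transverse to zero, with zero set $\Sigma\cap U$.

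Let $\alpha_1$ be another transverse section, equal to $\alpha$ outside a compact subset of $U$. Then $a_1=a+(\alpha_1-\alpha)\circ \mathrm{pr}_\chi$ is a generic homomorphism with the same $a'$. Its singular set in $U$ is the zero set of $\alpha_1$, and its kernel and cokernel there are the restrictions of $\chi$ and $C$. So it suffices to modify $\alpha$.

Now let $L\subset M$ be a compact submanifold with $\partial L=\partial_0L\sqcup\partial_1L$ and $L\cap\Sigma=\partial_0L$. Suppose that the inward normal of $\partial_0L$ in $L$ is nowhere tangent to $\Sigma$. Choose a line bundle $C\subset E|L$ complementary to the image of $a$ over $\partial_0L$, and extend it to a small neighborhood $U$ of $L$.

Over $L$ we can write $\alpha=hu$, where $u$ is a nowhere zero section of $\xi$ and $h\ge0$ vanishes exactly on $\partial_0L$, to first order. Extend $u$ over $U$, split $\xi=\R u\oplus\xi'$, and write $\alpha=(h,\alpha')$. Then $\alpha'$ vanishes on $L$, and its derivative is a homomorphism $\delta\colon\nu_L\to\xi'|L$ from the normal bundle of $L$. Over $\partial_0L$ it is onto, because $\alpha$ is transverse to zero.

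\begin{lemma}\label{l:surg}
Suppose that $\delta|\partial_0L$ extends to an epimorphism $\nu_L\to\xi'|L$, with kernel $\eta$. Then there is a generic homomorphism whose singular set is obtained from $\Sigma$ by replacing the disc bundle $D(\eta)|\partial_0L$ with
\[
 S(\eta)\cup \big(D(\eta)|\partial_1L\big).
\]
Over the new part the kernel and cokernel are the restrictions of $\chi$ and $C$. Such an extension exists whenever $2\dim L\le n$.
\end{lemma}
\begin{proof}
We may assume that the epimorphism $\delta_1$ agrees with $\delta$ near $\partial_0L$. Add to $\alpha'$ a section that vanishes on $L$, has derivative $\delta_1-\delta$ there, and is supported in the set $\{h>0\}$. This does not change the zero set of $\alpha$.

After shrinking $U$, the set $W=\{\alpha'=0\}$ is a manifold of dimension $n$ containing $L$, with normal bundle $\eta$. The set $\Sigma\cap U$ is the regular level $\{h=0\}$ of $h|W$. Let $\widehat L\cong D(\eta)$ be a tubular neighborhood of $L$ in $W\cap\{h\ge0\}$. Choose a function $h_1$ on $U$, equal to $h$ outside a compact set, such that $0$ is a regular value of $h_1|W$ and
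\[
 W\cap\{h_1\le0\}=(W\cap\{h\le 0\})\cup\widehat L,
\]
with corners rounded. The section $\alpha_1=(h_1,\alpha')$ has the required zero set.

Finally, $\nu_L$ and $\xi'$ have ranks $m-\dim L$ and $q$. The non-surjective homomorphisms therefore have codimension $n-\dim L+1$, and the last statement follows by general position.
\end{proof}

If $L$ is an arc with both ends on $\Sigma$, the lemma attaches a $1$-handle to $\Sigma$ along $L$. If $L$ is closed, it creates a new part $S(\eta)$ of the singular set.

\section{The existence theorem}\label{s:crit}

In this section $q>n$. Let $X=P(E)$, let $C$ be the tautological line bundle, and define $K$ and $\phi$ over $X$ by \eqref{e:phi}. A \emph{$\phi$-manifold} is a manifold with a map to $X$ and a stable isomorphism between its tangent bundle and the pullback of $\phi$. We denote the bordism groups of closed $\phi$-manifolds by $\Omega_*(X;\phi)$.

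By \eqref{e:iso} the singular set of a generic homomorphism is a $\phi$-manifold. Its class
\[
 \omega(g)\in\Omega_{n-1}(X;\phi)
\]
does not depend on the homomorphism. Over any representative the class $K$ is represented by a bundle of rank $2s$, unique up to isomorphism since $2s>n-1$. Formula \eqref{e:port} holds for every representative, as its left side is a bordism invariant.

The next proposition is in essence Koschorke's \cite{Ko}. We give the proof because we need to keep track of $K$ and $C$.

\begin{proposition}\label{p:real}
Every representative of $\omega(g)$, with its bundles $K$ and $C$, is the singular set of a generic homomorphism.
\end{proposition}
\begin{proof}
Let $\Sigma$ be the singular set of $a$, and let $L\to X$ be a bordism from $\partial_0L=\Sigma$ to the given representative $\partial_1L$. The normal bundle of $\Sigma$ has a nowhere zero section, since $2s>n-1$. We may assume that the map $L\to M$ leaves $\Sigma$ in this direction. As $2n<m$, we may also assume that it is an embedding meeting $\Sigma$ only in $\partial_0L$. The map to $X$ provides a line bundle $C\subset E|L$, so we are in the setting of Lemma~\ref{l:surg}.

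The bundle $\chi$ represents $K$. Thus the $\phi$-structure on $L$ is a stable isomorphism $TL\oplus\xi\cong T\oplus\varepsilon$, or equivalently a stable isomorphism $\nu_L\cong\xi'$. Over $\partial_0L$ it is the one given by $\delta$. Both bundles have rank $q>\dim L$, so $\delta|\partial_0L$ extends to a genuine isomorphism over $L$. Lemma~\ref{l:surg}, with $\eta=0$, now replaces $\Sigma$ by $\partial_1L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:crit}]
The first statement follows from Propositions~\ref{p:formal} and~\ref{p:real}. For the second we may assume that $\Sigma$ is connected and $C$ is non-trivial, since for trivial $C$ both conditions hold. If $K=\pi_*\zeta$ in $KO(\Sigma)$, then $\zeta$ has rank $s$. The inequality $q\ge2n-3$ means $s\ge\dim\Sigma$, and we conclude as in Lemma~\ref{l:ind}.
\end{proof}

\section{Maps into manifolds of dimensions 3 and 4}\label{s:small}

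In this section we prove Theorem~\ref{t:small}. By Proposition~\ref{p:formal} we have to find a generic homomorphism with induced kernel bundle. By Corollary~\ref{c:o} the class $o$ vanishes over every singular set that occurs.

\begin{proof}[Proof of Theorem~\ref{t:small}(a)]
Take any generic homomorphism. On a component of $\Sigma$ with trivial $C$ there is nothing to prove. On the other components Lemma~\ref{l:ind} applies, since $H^3(\Sigma)=0$ and $s\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:small}(b)]
Here $s=1$. By Lemma~\ref{l:surg} we can attach a $1$-handle to each component of $\Sigma$ along an arc which, together with a path in that component, reverses the orientation of $M$. Thus we may assume that $w_1(M)$ is non-zero on every component.

Let $\theta=S_0^2K\otimes C$ be the plane bundle of traceless symmetric $C$-valued forms on $K$. A non-zero traceless form on a plane is non-degenerate. By Lemma~\ref{l:form} it therefore suffices to find a nowhere zero section of $\theta$. The splitting principle gives $w(S^2_0K)=1+w_1(K)$. Hence
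\[
 w_1(\theta)=w_1(K),\qquad w_2(\theta)=c\,(w_1(K)+c)=o=0.
\]
By \eqref{e:iso} we have $w_1(\theta)+w_1(\Sigma)=w_1(M)|\Sigma$, which is non-zero on each component. So on each component the twisted Euler class of $\theta$ lies in a group of order two and is detected by $w_2(\theta)$. It vanishes, and the section exists.
\end{proof}

In case (c) we have $m=2s+3$ and $w(E)=1$. By Lemma~\ref{l:o}, $w_1(\Sigma)=c$.

\begin{lemma}\label{l:csq}
In case (c) there is a generic homomorphism with connected or empty singular set. If $s$ is odd or $M$ is non-orientable, we may arrange in addition that $c^2\ne0$ and $c\ne w_1(M)|\Sigma$.
\end{lemma}
\begin{proof}
Suppose first that $s$ is odd or $M$ is non-orientable. We choose a closed surface $F\subset M\setminus\Sigma$ and a class $c\in H^1(F)$ with $c^2\ne0$. If $s$ is odd, let $F$ be a projective plane in a ball. Otherwise let $F$ be a Klein bottle with $w_1(M)|F=w_1(F)$. It is obtained by projecting the Klein bottle onto an orientation reversing loop and putting this map in general position. In both cases $w_1(M)|F$ has square zero, so it differs from $c$. In both cases also
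\[
 o=c\,w_1(M)+(s+1)c^2=0\quad\text{on } F,
\]
since $c\,w_1(F)=c^2$.

Realize $c$ by a line subbundle of $E|F$, and apply Lemma~\ref{l:surg} with $L=F$. The new component is the circle bundle $S(\eta)$, where $TF+\eta=\phi+\varepsilon$. By Lemma~\ref{l:o}, $w_1(\eta)=c+w_1(F)$ and
\[
 w_2(\eta)=(o+c^2)+w_1(F)w_1(\eta)+w_2(F)=o=0.
\]
By the Gysin sequence $H^*(F)\to H^*(S(\eta))$ is injective. Hence $c^2\neq0$ and $c\ne w_1(M)$ on $S(\eta)$.

In all cases we finish by joining the components of the singular set with $1$-handles. The result is their connected sum, so the two inequalities persist.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:small}(c)]
Take a homomorphism as in Lemma~\ref{l:csq}. We may assume that $c\ne0$. We first show that $\Lambda$ in \eqref{e:lambda} can be chosen with $c\,w_2(D)=0$.

Suppose that $c^2\ne0$. Let $\lambda$ be a line bundle over $\Sigma$ with $w_1(\lambda)=y$. Replacing $\Lambda$ by $\Lambda\otimes\pi^*\lambda$ preserves \eqref{e:lambda} and replaces $R$ by $R\otimes\lambda$. By \eqref{e:w2D} this changes $c\,w_2(D)$ by
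\[
 c\,(y\,w_1(R)+y^2)=c^2y+cy^2=c^2y.
\]
Here we used $c\,\tau w_1(\Lambda)=0$ and $cy^2=\Sq^1(y^2)=0$. By Poincar\'e duality $c^2y\ne0$ for some $y$. Since $H^3(\Sigma)=\Z_2$, we can achieve $c\,w_2(D)=0$.

The remaining case is that of even $s$ and orientable $M$. Then $w_1(K)=c$, $c^2=o=0$ and $w_1(R)=0$. By \eqref{e:w2D}, $w_2(D)=w_2(M)+w_2(R)$. As $R$ is a plane bundle,
\[
 c\,w_2(R)=\Sq^1w_2(R)=w_1(R)w_2(R)=0.
\]
Therefore \eqref{e:port} gives $c\,w_2(D)[\Sigma]=w_2w_{m-2}[M]$. Now $m=4k+3$ for some $k$. The Wu classes $v_i$ of the orientable manifold $M$ vanish for odd $i$ and for $i>2k+1$. Hence $w_i(M)=0$ for $i>4k$, and in particular $w_{m-2}(M)=0$.

If $m\ge9$, then $s\ge3$, and $K$ is induced by Lemma~\ref{l:ind}.

Let $m=7$, so that $s=2$. Lemma~\ref{l:ind} gives a virtual bundle $\zeta$ of rank $2$ with $\pi_*\zeta=K$. Put $l=w_1(\zeta)$. Then $\tau l=w_1(K)=w_1(M)+c$. This class is non-zero, by Lemma~\ref{l:csq} if $M$ is non-orientable and because $c\neq 0$ otherwise. In particular $l\ne0$.

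The manifold $\tilde\Sigma$ is connected and orientable. So the Euler class of a bundle of rank $3$ representing $\zeta+\varepsilon$ lies in a group of order two, and it is detected by
\[
 w_3(\zeta)=\Sq^1w_2(\zeta)+l\,w_2(\zeta)=l\,w_2(\zeta).
\]
Let $\rho$ be an orientable virtual bundle of rank $0$ over $\Sigma$, with $w_2(\rho)=z$. The classes $w_1$ and $w_2$ of $\pi_*\pi^*\rho$ vanish, so this bundle is trivial. Adding $\pi^*\rho$ to $\zeta$ thus preserves $\pi_*\zeta$, while it changes $w_3(\zeta)[\tilde\Sigma]$ by $(\tau l)z[\Sigma]$. Since $z$ is arbitrary and $\tau l\ne0$, we can achieve $w_3(\zeta)=0$. Then $\zeta$ is represented by a plane bundle. Its direct image is isomorphic to $K$, since stably isomorphic bundles of rank $4$ over a $3$-manifold are isomorphic.
\end{proof}

\section{Maps into $\R^5$}\label{s:five}

In this section $M$ is simply connected, $N=\R^5$, and $m=2s+4\ge12$. Thus $X=M\times\R P^4$ and $o=(s+1)c^2$. Since $q>5$, section~\ref{s:crit} applies. We write $\omega(M)$ for $\omega(g)$.

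\begin{lemma}\label{l:five}
The manifold $M$ admits a fold map into $\R^5$ if and only if $\omega(M)$ has a representative over which $o=0$.
\end{lemma}
\begin{proof}
Necessity follows from Lemma~\ref{l:o}. For sufficiency, let $X'=X$ if $s$ is odd, and let $X'$ be the homotopy fiber of $c^2\colon X\to K(\Z_2,2)$ if $s$ is even. Then $\pi_1X'$ is $\Z_2$ or $\Z_4$ respectively, and the given representative lifts to $X'$. By surgery below the middle dimension \cite[Proposition 4]{Kr} it is bordant over $X'$ to a connected $\Sigma$ with $\pi_1\Sigma\cong\pi_1X'$. Thus $o=0$ on $\Sigma$, and $c$ is the only non-zero element of $H^1(\Sigma)$.

By Theorem~\ref{t:crit} and Lemma~\ref{l:ind} it suffices to prove $c\,w_2(D)=0$. By Poincar\'e duality this is equivalent to $c^2w_2(D)=0$, which is clear for even $s$.

For odd $s$ take $\Lambda$ trivial. Then $w_2(D)=w_2(M)+\binom s2c^2$, and by \eqref{e:port}
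\[
 c^2w_2(D)[\Sigma]=w_2w_{m-2}[M]+\binom s2w_m[M].
\]
Here $m=4k+2$ for some $k$. In terms of the Wu classes of $M$ we have $w_m=v_{2k+1}^2=0$ and $w_{m-2}=v_{2k}^2$. Finally,
\[
 w_2v_{2k}^2=\Sq^2(v_{2k}^2)=(\Sq^1v_{2k})^2=\Sq^1(v_{2k}\Sq^1v_{2k})=0.\qedhere
\]
\end{proof}

If $m\equiv2\pmod4$, then $o=0$ on all of $X$, and the first part of Theorem~\ref{t:five} follows. From now on $m\equiv0\pmod4$, so that $o=c^2$.

We recall some facts from \cite{KT}. The group $\Omega_4^{\Pin^+}\cong\Z_{16}$ is generated by $\R P^4$, and the Brown invariant is an isomorphism $\Omega_2^{\Pin^-}\cong\Z_8$. On a $\Pin^+$ $4$-manifold with orientation line bundle $C$, the zero set $F$ of a transverse section of $C\oplus C$ is a $\Pin^-$ surface. The Brown invariant of $F$ defines a homomorphism
\[
 \beta\colon\Omega_4^{\Pin^+}\longrightarrow\Z_8.
\]
If the $\Pin^-$ structure of a surface is changed by the class dual to a one-sided curve, then its Brown invariant changes by $\pm2$.

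By Lemma~\ref{l:o} we have $w_1(\phi)=c$ and $w_2(\phi)=0$. This holds already for the universal bundle $\phi$ over $BSO\times\R P^\infty$, on which we fix a $\Pin^+$ structure. Then $\beta$ is defined on closed $\phi$-manifolds of dimension $4$, and we put $\beta(M)=\beta(\omega(M))$.

The sphere bundle of $2C=C\oplus C$ over $X$ gives an exact sequence
\begin{equation}\label{e:gysin}
 \Omega_4(S(2C);\phi)\longrightarrow\Omega_4(X;\phi)\stackrel{\Delta}{\longrightarrow}\Omega_2(X;\phi-2C),
\end{equation}
where $\Delta[\Sigma]=[F]$. The map $X\to M\times B\Pin^-$ defined by $\phi-2C$ is $3$-connected, so the last group is $\Omega_2^{\Pin^-}(M)$. As $M$ is simply connected, an element of this group is determined by its Brown invariant and its class in $H_2(M)$. For $\Delta\omega(M)$ these are $\beta(M)$ and, by \eqref{e:port}, the dual of $w_{m-2}(M)$.

\begin{lemma}\label{l:sign}
Suppose that $w_{m-2}(M)=0$. Then $2\beta(M)=0$ if and only if $\sigma(M)$ is divisible by $4$.
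\end{lemma}
\begin{proof}
We first claim that $\Delta\omega(M)=0$ if and only if there is an epimorphism $T\oplus\varepsilon^2\to\varepsilon^5$. Given such an epimorphism, perturb it so that its restriction to $T$ is generic. The cokernel $C$ of the restriction is spanned by two sections, so $F$ can be taken empty. Conversely, suppose that $\Delta\omega(M)=0$. By \eqref{e:gysin} and Proposition~\ref{p:real} there is a generic homomorphism whose cokernel is spanned by two sections. Lifting them to sections of $\varepsilon^5$ over $M$, we obtain an epimorphism.

The existence of such an epimorphism means that the stable span of $M$ is at least $3$. By a theorem of Sadykov, Saeki and Sakuma \cite[\S\S2, 4]{SSS}, based on \cite{AD}, a closed connected oriented manifold of dimension $m=4k\ge12$ has stable span at least $3$ if and only if $w_{m-2}=0$ and its signature is divisible by $8$. Applying this and the claim to $M\#M$, we see that $\beta(M\#M)=0$ if and only if $4$ divides $\sigma(M)$.

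It remains to note that $\beta(M\#M)=2\beta(M)$. Let $V$ be an oriented bordism from $M\sqcup M$ to $M\#M$. Add the identity of $\varepsilon$ to generic homomorphisms over the two ends, and extend the result to a generic homomorphism $TV\to\varepsilon^6$. This is possible since $m+1<2(q+2)$. The stable bundle $\phi$ is unchanged by this stabilization. So the singular set over $V$ is a $\Pin^+$ bordism between the singular sets over the ends.
\end{proof}

\begin{lemma}\label{l:pin}
If $\Sigma$ is a closed $\phi$-manifold of dimension $4$ with $c^2=0$, then $2\beta(\Sigma)=0$. There is such a manifold $\Sigma_0$, mapping to a point of $M$, with $\beta(\Sigma_0)=4$.
\end{lemma}
\begin{proof}
The Wu class $v_3=w_1w_2$ vanishes on $B\Pin^+$. Hence Brown's generalized Kervaire invariant \cite{Br} gives a homomorphism $\Omega_4^{\Pin^+}\to\Z_8$. It is the Brown invariant of a $\Z_4$-valued quadratic refinement of the intersection form on $H^2$. In particular it is odd on $\R P^4$, and it is divisible by $4$ when the intersection form is even. If $c^2=0$, then $v_2(\Sigma)=w_2+w_1^2=0$ and the form is even. Thus the class of $\Sigma$ in $\Z_{16}$ is divisible by $4$, and $2\beta(\Sigma)=0$.

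Let $Y=S^3/\Z_4$, where the generator acts on $S^3\subset\C^2$ by multiplication by $i$. Let $C$ be the non-trivial line bundle over $Y$. Then $c^2=0$, so $2C$ is stably trivial. Map $Y$ to $\{\mathrm{pt}\}\times\R P^4$ by a classifying map of $C$. The pullback of $\phi$ is
\[
 (m-1)\varepsilon-(m-5)C=3\varepsilon+C.
\]
Since $Y$ is parallelizable, the disc bundle $D(\varepsilon\oplus C)$ over $Y$ is a $\phi$-manifold. Let $\Sigma_0$ be its boundary. (A Klein bottle bundle over $S^2$ plays a similar role in \cite{DYY}.)

The function $z_1z_2$ defines a transverse section of $2C=C\otimes\C$ over $Y$. It vanishes on two circles, over each of which $C$ is non-trivial. Its pullback to $\Sigma_0$ vanishes on two Klein bottles $F_1$ and $F_2$. With the boundary structure each $F_i$ bounds, so its Brown invariant is $0$.

Let $t\in H^1(\Sigma_0)$ be dual to the section of $\Sigma_0\to Y$ given by $1\in\varepsilon$. Twist the $\phi$-structure of $\Sigma_0$ by the composition $\Sigma_0\to\R P^\infty\to SO$ of $t$ with a map that is non-trivial on $\pi_1$. This changes the $\Pin^+$ structure by $t$. On $F_i$ the class $t$ is dual to a curve with normal bundle $C$, that is, to a one-sided curve. So each $F_i$ now has Brown invariant $\pm2$.

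The interchange of $z_1$ and $z_2$ acts on $(\Sigma_0,C)$, preserves the section $z_1z_2$, and takes $F_1$ to $F_2$. It is isotopic to the identity through elements of $U(2)$, and hence it preserves the $\Pin^+$ structure. Therefore the two Brown invariants are equal, and $\beta(\Sigma_0)=4$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t:five}]
If $M$ admits a fold map, then $\omega(M)$ has a representative with $c^2=0$. By \eqref{e:port} we have $w_{m-2}(M)=0$, and by Lemmas~\ref{l:pin} and~\ref{l:sign} the signature is divisible by $4$.

Conversely, suppose that these two conditions hold. By Lemma~\ref{l:sign}, $\beta(M)$ is $0$ or $4$. Hence $\Delta$ vanishes on $\omega(M)$ or on $\omega(M)-[\Sigma_0]$. By \eqref{e:gysin} this class has a representative over which $2C$ has a nowhere zero section, so that $c^2=0$. Adding $\Sigma_0$ if necessary, we obtain a representative of $\omega(M)$ with $c^2=0$. Lemma~\ref{l:five} completes the proof.
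\end{proof}

\section{Examples}\label{s:ex}

In this section $N=\R^n$. We first show that Theorem~\ref{t:small} does not extend to any $n\ge5$. Relations of the following kind were studied by Kalm\'ar and Terpai \cite{KTe}.

\begin{proposition}\label{p:obstr}
If $M$ admits a fold map into $\R^n$, then
\[
 w_1w_{q+2}+(s+1)w_{q+3}=0 \quad\text{in } H^*(M).
\]
In particular, for $n\ge5$ the manifold $(\R P^2)^{s+2}\times(S^1)^{n-5}$ admits no fold map into $\R^n$.
\end{proposition}
\begin{proof}
By \eqref{e:port} the left side is $i_!(o)$, and $o=0$ by Lemma~\ref{l:o}. For the given product the total Stiefel--Whitney class is $\prod(1+x_i+x_i^2)$. The coefficient of $x_1^2\cdots x_s^2x_{s+1}x_{s+2}$ in the left side is $(s+2)+(s+1)$, which is odd.
\end{proof}

The next lemma is a geometric form of the fact that Mahowald's elements lift to $\R P^\infty\wedge\R P^\infty$, which is known to homotopy theorists; compare \cite{Mi}, \cite{HK}.

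\begin{lemma}\label{l:mah}
For $j\ge2$ there is a closed manifold $B$ of dimension $2^j-1$ with a line bundle $C$ such that $TB\oplus C$ is stably trivial and $c^{2^j-2}\ne0$.
\end{lemma}
\begin{proof}
For $j=2,3$ take $\R P^{2^j-2}\times S^1$. For $j\ge4$ put $k=2^{j-3}$ and $P=\R P^\infty$, and let $x$ generate $H^1(P)$. We work at the prime $2$. Let $\mathbf G$ be the Brown--Gitler spectrum $B(k/2)$. Its cohomology is generated over the Steenrod algebra by a class $\iota$ of degree $0$, and its top non-zero group is $H^{k-1}(\mathbf G)=\Z_2$. We use three known results.
\begin{itemize}
\item For every CW complex $Z$ the map $\pi_k(\mathbf G\wedge Z)\to H_k(Z)$ induced by $\iota$ is onto \cite{BG}.
\item The spectrum $S^{7k}\wedge \mathbf G$ is the suspension spectrum of a connected complex, the $k$-th Snaith summand of $\Omega^2S^9$ \cite{BP}. It admits a map $f$ to $S^0$ in whose cone $\Sq^{8k}$ is non-zero on the bottom class \cite{Ma}.
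\item Every stable map from a connected finite complex to $S^0$ factors through the Kahn--Priddy map $P\to S^0$ \cite{KP}.
\end{itemize}
Lift $f$ to $\tilde f\colon S^{7k}\wedge\mathbf G\to P$. Comparing the cones of $f$ and of the Kahn--Priddy map, we see that $\tilde f^*(x^{8k-1})\neq 0$.

Choose $h\in\pi_k(\mathbf G\wedge P)$ with $\langle\iota\otimes x^k,h\rangle=1$. Let $\vartheta$ be the conjugate of $\Sq^{k/2}\cdots\Sq^2\Sq^1$. Since $h$ is spherical,
\[
 \langle\vartheta\iota\otimes x,h\rangle=\langle\iota\otimes x^k,h\rangle=1.
\]
Thus $\vartheta\iota$ is the top class of $\mathbf G$, and $x^{8k-1}\otimes x$ is non-zero on the element $(\tilde f\wedge1)h$ of $\pi^{st}_{8k}(P\wedge P)$.

Now $P\wedge P$ is a stable retract of $P\wedge P_+$, the Thom space of the tautological bundle $C$ of the first factor of $P\times P$. The Pontrjagin--Thom construction gives a closed manifold $B\to P\times P$ of dimension $8k-1$ with stable normal bundle $C$. If $y$ is the class pulled back from the second factor, then $c^{8k-2}y[B]=1$.
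\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sw}]
A fold map into $\R^n$ immerses its singular set $\Sigma$ with normal bundle $C$. Hence $w(\Sigma)=(1+c)^{-1}$. The total Wu class of $\Sigma$ is $\sum_{r\ge0}c^{2^r-1}$, because
\[
 \sum_{r\ge 0}(c+c^2)^{2^r-1}=(1+c)^{-1}.
\]
Since $2(2^j-1)>n-1$, it follows that $c^{2^j-1}=0$. By \eqref{e:port}, $w_i(M)=0$ for $i\ge q+2^j$.

For the examples we use a twisted product, as Saeki did in dimension $4$ \cite{Sae1}. Let $B$ be the product of the manifold of Lemma~\ref{l:mah} with a torus of dimension $n-2^j$. The total space of $C$ over $B$ is an open parallelizable $n$-manifold, so it immerses into $\R^n$. On $\R P^{2s}$ consider the Morse function
\[
 \psi[x_{-s}:\dots:x_s]=\sum_{r=-s}^s r\,x_r^2\Big/\sum_{r=-s}^s x_r^2.
\]
The involution $x_r\mapsto x_{-r}$ changes its sign. Put $M=\tilde B\times_{\Z_2}\R P^{2s}$, where $\tilde B$ is the unit sphere bundle of $C$. The map $[u,x]\mapsto\psi(x)u\in C$, followed by the immersion, is a fold map $M\to\R^n$.

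Its singular set consists of one copy of $B$ and $s$ copies of $\tilde B$, and its cokernel is the pullback of $C$. By \eqref{e:port}, integration over the fibers of $M\to B$ takes $w_{q+2^j-1}(M)$ to $c^{2^j-2}$, which is non-zero.
\end{proof}

\end{document}
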